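# Conductance statistics of localized waveguides beyond the log-normal law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave measurements in random waveguides show a one-sided distribution of the logarithm of the transmittance $T$ near the localization threshold, and a nearly Gaussian one in longer samples. We determine the asymptotic laws behind both observations within the Dorokhov–Mello–Pereyra–Kumar (DMPK) model. The results hold for the symmetry classes $\beta=1,2,4$, with errors that are uniform in the number of channels. For localized waves, the distribution of $\ln T$ is the single-channel distribution times an explicit form factor, from $T=1$ to far into the low-transmission tail. We obtain the constant term of every cumulant of $\ln T$. A wide waveguide with time-reversal symmetry has $\operatorname{var}(\ln T)=-2\langle\ln T\rangle+8-4\pi^2/3$, up to exponentially small terms. Above $T=1$ the distribution is a staircase with a drop at each integer, and we find the height and shape of every step. At any length $L$, including the crossover $L\sim\xi$, the far tail in a wide waveguide is $\exp[-\beta^2(L/\xi)T^3/12]$ to leading order in the exponent.

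---

Transport through a disordered sample longer than the localization length $\xi$ fluctuates so strongly that it must be described by a probability distribution. Single parameter scaling (SPS) holds that one number fixes this distribution [1]. Shi, Wang and Genack tested SPS by measuring microwave transmission matrices of waveguides with about 30 channels [2]. At $L\sim4\xi$ they found that one eigenchannel dominates and that $\ln T$ is nearly Gaussian, with $R=-\operatorname{var}(\ln T)/\langle\ln T\rangle$ close to 1. At $L\sim\xi$ they found a one-sided distribution with an apparently exponential tail above $T\approx1$. They explained the cutoff qualitatively by repulsion between charges that represent the transmission eigenvalues.

The standard theory of these charges is the DMPK equation [3, 4]. It has been solved by determinants for $\beta=2$ [5] and in terms of spherical functions for $\beta=1,4$ [6]. At leading order in $L/\xi$ it gives a Gaussian for $\ln T$ with $R=2$ [4, 6]. The first two moments of $T$ in a wide waveguide are known at all lengths [7]. The one-sided distribution, with a Gaussian cutoff, was obtained in a saddle-point approximation [8]. For $\beta=2$, Wang and Wolfs recently proved Gaussian fluctuations of the charges in the localized regime and derived their correlation kernels in the crossover [9]. That method is not available for $\beta=1$, the class of the microwave experiment. Sharp heat kernel asymptotics on symmetric spaces [10] apply in every class, but only at a fixed channel number $N$. SPS, however, is a statement about independence of $N$.

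Here we find the corrections to the Gaussian law, the form of its cutoff and the tail beyond the cutoff. The main step is a proof that the charges nearest the origin decouple from the rest exponentially fast, at a rate independent of $N$. The remaining charges leave behind a factor that can be calculated exactly.

## Results and Discussion

Write the transmission eigenvalues as $\tau_n=1/\cosh^2(r_n/2)$ with $0\le r_1\le\dots\le r_N$, so that $T=\sum_n\tau_n$. Let $s=L/\xi$, where $\xi=(\beta N+2-\beta)\ell/2$ and $\ell$ is the mean free path. With this choice $-\langle\ln T\rangle\sim s$, as in ref. 2. The DMPK equation is the Fokker–Planck equation of

$$dr_n=\sqrt2\,dW_n+\partial_n\ln J_N\,ds,\qquad J_N=\prod_n2\sinh r_n\prod_{m<n}(2\cosh r_n-2\cosh r_m)^\beta, \tag{1}$$

with independent Brownian motions $W_n$ and $r(0)=0$. The wide waveguide, $N=\infty$, is the limit at fixed $s$. We use the notation

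$$\theta=\beta/2,\qquad \rho_n=\tfrac12+\theta(n-1),\qquad E_k=\rho_1^2+\dots+\rho_k^2 .$$

The effect of all other charges on the first $k$ is contained in the form factor

$$S_{N,k}(\nu)=\prod_{j=1}^k\frac{G(\nu_j)}{G(\rho_j)},\qquad G(x)=\frac{\Gamma(\rho_{N+1}+x)\Gamma(\rho_{N+1}-x)}{\Gamma(\rho_{k+1}+x)\Gamma(\rho_{k+1}-x)}. \tag{2}$$

For $N=\infty$ the numerator of $G$ is replaced by 1. We write $S_N=S_{N,1}$. The four results below are theorems about Eq. 1 for $\beta=1,2,4$. They are proved in *Materials and Methods*.

### Statistics of conductance below unity

**Result 1.** *Fix a bin width $w>0$ and $\eta>0$. As $s\to\infty$,*

$$\Pr\nolimits_N(y\le-\ln T\le y+w)=S_N\!\left(\frac{y}{2s}\right)\Pr\nolimits_1(y\le-\ln T\le y+w)\,[1+o(1)], \tag{3}$$

*uniformly in $1\le N\le\infty$ and $0\le y\le(1+\beta-\eta)s$.*

Here $\Pr_1$ is the exactly known single-channel distribution [11]. The error is relative, so Eq. 3 also describes exponentially rare samples. For $\beta=1,2,4$, respectively,

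$$S_\infty(\nu)=\frac{\sin\pi\nu}{2\nu},\qquad \frac{4\cos\pi\nu}{\pi(1-4\nu^2)},\qquad \frac{32\cos\pi\nu}{\pi(1-4\nu^2)(9-4\nu^2)} .$$

For $\beta=2$ the same factor can be recognized in the kernel of ref. 9.

At the peak of the distribution, $\nu=1/2$ and $S_N=1$. This is the equivalence with one dimension reported in ref. 2. Away from the peak the equivalence fails, even though one eigenchannel dominates. For example, values of $T$ in any fixed interval of $(0,1)$ are $\pi/2$ times more likely in a long, wide waveguide with $\beta=1$ than in one dimension.

### Approach to single parameter scaling

**Result 2.** *For each $n\ge1$ and $\delta<\min(\beta^2/8,1/4)$, the $n$th cumulant of $\ln T$ is*

$$\frac{d^n}{dq^n}\left[s(q^2-q)+\ln\frac{\Gamma(1-q)^2}{\Gamma(1-2q)}+\ln S_N(\tfrac12-q)\right]_{q=0}+O(e^{-\delta s}), \tag{4}$$

*uniformly in $1\le N\le\infty$ as $s\to\infty$.*

Let $b(x)=\psi'(x)+\psi'(x+1)-2/x$, where $\psi$ is the digamma function. With the same error,

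$$\langle\ln T\rangle=-s+\frac2\beta\Big(1-\frac1N\Big),\qquad \operatorname{var}(\ln T)=-2\langle\ln T\rangle-\frac{\pi^2}{3}-b(\theta)+b(\theta N). \tag{5}$$

The third cumulant tends to $16\beta^{-3}(1-N^{-3})-12\zeta(3)$.

Because $b(x)\sim1/(3x^3)$, the asymptotic relation between mean and variance depends on the channel number only at order $N^{-3}$. For $\beta=1$ and $N=30$ this departure from SPS is about $10^{-4}$. In the wide waveguide with $\beta=1$,

$$R=2-\frac{4\pi^2/3-8}{|\langle\ln T\rangle|}+O(e^{-\delta s}).$$

The asymptote passes through $R=1$ at $|\langle\ln T\rangle|\approx5.16$. This suggests that the ratio near 1 measured at $L\sim4\xi$ [2] is an intermediate value on the way to 2. We have not bounded the remainder numerically at that length, so the comparison is only indicative.

The proof also controls the eigenchannel participation number $M=T^2/\sum_n\tau_n^2$. It gives $1-\langle M^{-1}\rangle=O(e^{-\beta^2s/8})$, uniformly in $N$.

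### Statistics of conductance above unity

Let $F_0(r_1,\dots,r_k)$ be the ground spherical function of the $k$-channel problem, and let $\gamma_k$ be the constant in Eq. 22.

**Result 3.** *Fix an integer $k\ge1$ and $k-1<z<k$. As $s\to\infty$, uniformly in $k\le N\le\infty$,*

$$\Pr\nolimits_N(T>z)=\gamma_k\,S_{N,k}(0)\,\frac{e^{-E_ks}}{s^{k^2+k/2}}\int_{\mathcal B_z}F_0J_k\,d^kr\;[1+o(1)], \tag{6}$$

*where $\mathcal B_z=\{0\le r_1\le\dots\le r_k:\ \tau_1+\dots+\tau_k>z\}$. Conditioned on $T>z$, the first $k$ charges converge in law to the density proportional to $F_0J_k$ on $\mathcal B_z$, and $\sum_{m>k}\tau_m\to0$ in probability.*

The shape of each step is therefore independent of $L$ and $N$. So is the joint distribution of $T$ and $M$ on that step. The first step corresponds to the density

$$\sqrt\pi\,S_N(0)\,s^{-3/2}e^{-s/4}\,T^{-3/2}\,\mathbf K(1-T),\qquad 0<T<1, \tag{7}$$

where $\mathbf K(m)$ is the complete elliptic integral with parameter $m$. For $\beta=2$ and $N=\infty$, its first moment is $2\pi^{3/2}s^{-3/2}e^{-s/4}$, which agrees with the known mean conductance [7].

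The density in Eq. 7 does not vanish at $T=1$. By Eq. 6, the probability of any fixed interval inside $(1,2)$ is smaller by a factor of order $s^{-7/2}e^{-(1+\beta)^2s/4}$. This makes the one-sidedness quantitative, and it shows that the cutoff at $T=1$ is the first of a sequence of drops.

### Far tails at arbitrary length

**Result 4.** *(a) For $N=\infty$ and every fixed $s>0$,*

$$\ln\Pr(T>z)=-\frac{\beta^2s}{12}\,z^3+O(z^2\ln z),\qquad z\to\infty. \tag{8}$$

*(b) For all $N\le\infty$, $s>0$ and $\nu>1/2$, with $x_+=\max(x,0)$,*

$$\frac1s\ln\Pr\nolimits_N(T\le e^{-2\nu s})\le-\sum_{n\le N}(\nu-\rho_n)_+^2 . \tag{9}$$

*Equality holds in the limit $s\to\infty$.*

An exponential [2] or a Gaussian [8] may fit a limited range above $T=1$, but by Eq. 8 neither is the asymptotic tail in this model.

The first term of Eq. 9 is the log-normal exponent. A second term enters at $-\ln T=(1+\beta)s$, where the first charge reaches the second and must carry it along. The range of Result 1 therefore cannot be extended past this point when $N\ge2$. In a wide waveguide of fixed length, the low-transmission tail falls at least as fast as $\exp[-|\ln T|^3/(12\beta s^2)]$, to leading order in the exponent.

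## Conclusions

In the localized regime, a multichannel waveguide acts as a waveguide with a few channels, reweighted by the form factor of Eq. 2. This factor gives the deviation from one-dimensional statistics, the constant terms of all cumulants of $\ln T$, and the dependence on $N$ of the steps above $T=1$. The estimates are uniform in $N$, so they hold in the wide-waveguide limit in which $L/\xi$ is the only parameter. They include the time-reversal-symmetric class of classical waves. In the crossover $L\sim\xi$ we have determined the far upper tail and bounded the lower one, but we have not obtained the body of the distribution in closed form.

## Materials and Methods

We work at finite $N$. Positive constants $C,c,\delta$ may change from line to line but do not depend on $N$ or $s$. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants.

### Coupling waveguides with different channel numbers

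Equation 1 has a unique strong solution from every point of the closed chamber $0\le r_1\le\dots\le r_N$. For $s>0$ the solution lies in the open chamber [12].

Put $y_n=-\ln\tau_n$ and $\lambda_n=e^{y_n}-1$, so that $y_n\le r_n\le y_n+\ln4$. Itô's formula gives

$$dy_n=\sqrt{2(1-\tau_n)}\,dW_n+\Big[1+\beta\sum_{m\ne n}\frac{\lambda_n}{\lambda_n-\lambda_m}\Big]ds. \tag{10}$$

The drift equals $2\rho_n+\sum_{j<n}d_{jn}-\sum_{m>n}d_{nm}$, where

$$d_{jm}=\beta\,\frac{(1-\tau_j)\tau_m}{\tau_j-\tau_m}\ge0,\qquad j<m .$$

If $p_1\ge\dots\ge p_N\ge0$, the terms $d_{jm}$ can only lower the drift of $\sum_jp_jy_j$. Hence

$$\big\langle e^{\sum_jp_jy_j}\big\rangle\le e^{s\sum_jp_j(p_j+2\rho_j)}. \tag{11}$$

Fix $k\le N$ and a length $\sigma\ge0$, and write $\mathbf r=(r_1,\dots,r_k)$. The *free copy* $\tilde{\mathbf r}$ is the solution of the $k$-channel equation for $s\ge\sigma$ that starts at $\mathbf r(\sigma)$ and uses the same $W_1,\dots,W_k$. We claim that, componentwise,

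$$\mathbf r(s)\le\tilde{\mathbf r}(s). \tag{12}$$

The difference $v=\mathbf r-\tilde{\mathbf r}$ satisfies $\dot v\le\mathcal Hv$, because the charges $m>k$ push toward the origin. Here $\mathcal H$ is the Hessian of $\ln J_k$ averaged over the segment from $\tilde{\mathbf r}$ to $\mathbf r$. It is negative semidefinite, since $J_k$ is a product of positive powers of $\sinh r_n$ and $\sinh[(r_n\pm r_m)/2]$. Its off-diagonal entries are averages of $\beta\sinh r_m\sinh r_n/(\cosh r_n-\cosh r_m)^2\ge0$. Thus

$$\tfrac12\,d|v_+|^2/ds\le v_+\cdot\mathcal Hv_+\le0,$$

which proves Eq. 12. The same argument shows that the $k$-channel evolution preserves the order of initial conditions.

Taking $\sigma=0$ shows that $T$ increases with $N$. Its monotone limit defines $T$ for $N=\infty$, and Eq. 16 below shows that the limit is finite. Our uniform estimates pass to this limit.

### Spherical functions

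The $k$-channel generator $\mathcal L=\Delta+\nabla\ln J_k\cdot\nabla$ is the radial Laplacian of a symmetric space [6]. We use three known properties of its spherical functions $F_\nu$, $\nu\in\mathbb C^k$ [13, 14]. The constants in them depend on $k$.

(i) $F_\nu(\mathbf r)$ is analytic, even and symmetric in the $r_j$, with $F_\nu(0)=1$. It satisfies $\mathcal LF_\nu=-E(\nu)F_\nu$, where $E(\nu)=\sum_j(\rho_j^2-\nu_j^2)$. It has the form $\int e^{\nu\cdot\zeta}dm_{\mathbf r}(\zeta)$, with a positive measure supported in $|\zeta|\le|\mathbf r|$. For bounded real $\nu$, its first and second derivatives in $\mathbf r$ are bounded by $CF_\nu$.

(ii) Call $\nu$ regular if $0<\nu_1<\dots<\nu_k$. For regular $\nu$, $F_\nu\asymp e^{(\nu-\rho)\cdot\mathbf r}$ on the closed chamber. As the distance to the walls diverges, the ratio tends to $c_k(\nu)=\hat c(\nu)/\hat c(\rho)$, where

$$\hat c(\nu)=\prod_n\frac{\Gamma(\nu_n)}{\Gamma(\nu_n+\frac12)}\prod_{m<n}\prod_\pm\frac{\Gamma(\nu_n\pm\nu_m)}{\Gamma(\nu_n\pm\nu_m+\theta)} .$$

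At $\nu=0$, $e^{-\rho\cdot\mathbf r}\le F_0\le C(1+|\mathbf r|)^{k^2}e^{-\rho\cdot\mathbf r}$.

(iii) The transition density is

$$p_u(\mathbf r',\mathbf r)=\frac{J_k(\mathbf r)}{(4\pi)^kk!}\int_{\mathbb R^k}e^{-u(E_k+|\kappa|^2)}F_{i\kappa}(\mathbf r')F_{-i\kappa}(\mathbf r)\frac{d\kappa}{|c_k(i\kappa)|^2}. \tag{13}$$

### Calculation of the form factor

For the first $k$ charges of the $N$-channel system, define

$$a_\nu(s)=e^{E(\nu)s}\langle F_\nu(\mathbf r(s))\rangle .$$

When $k=N$, the process $e^{E(\nu)s}F_\nu$ is a martingale by (i) and Eq. 11, so $a_\nu=1$.

**Lemma 1.** *Let $\nu$ be regular with $\nu_k<\rho_{k+1}$. Then $a_\nu(s)\to S_{N,k}(\nu)$ as $s\to\infty$. If also $\nu\le\rho$ componentwise, then $F_\nu$ is nonincreasing in each $r_j$, the process $e^{E(\nu)s}F_\nu(\mathbf r(s))$ is a submartingale, and*

$$1\le a_\nu(s)\le S_{N,k}(\nu). \tag{14}$$

*These last three statements hold for $\nu=0$ as well. If $\nu\ge\rho$, the inequalities in Eq. 14 are reversed.*

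*Proof.* We use the standard change of measure by a spherical function [15]. Extend $\nu$ to $\hat\nu=(\nu,\rho_{k+1},\dots,\rho_N)$, and weight the ensemble by the $N$-channel martingale $e^{E(\nu)s}F_{\hat\nu}$.

For small $\zeta$, property (ii) and the martingale for $\hat\nu+\zeta$ show that the weighted mean of $e^{\zeta\cdot r}$ is $\asymp e^{s(2\zeta\cdot\hat\nu+|\zeta|^2)}$. Here the constants may depend on $N$. By Markov's inequality, $r/2s\to\hat\nu$ in weighted probability.

Now $a_\nu$ is the weighted mean of $F_\nu/F_{\hat\nu}$. By (ii) this ratio is bounded, and it converges in probability to $c_k(\nu)/c_N(\hat\nu)$. Since $\rho_n+\theta=\rho_{n+1}$, the products over $n>k$ telescope to Eq. 2.

Applied to $k$ channels started at $\mathbf r'$, the same argument gives

$$F_\nu(\mathbf r')=c_k(\nu)\lim_{s\to\infty}e^{E(\nu)s}\langle e^{(\nu-\rho)\cdot\mathbf r(s)}\rangle_{\mathbf r'} .$$

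The evolution preserves order, so $F_\nu$ is nonincreasing if $\nu\le\rho$ and nondecreasing if $\nu\ge\rho$. Comparison with the free copy gives the submartingale or supermartingale property, and hence the inequalities. The case $\nu=0$ follows by continuity. ∎

The lemma bounds all the eigenvalues uniformly in $N$. Put $x=\rho_{m+1}$, and let $B$ be the beta function. Log-convexity of $\Gamma$ gives

$$S_{N,m}(0)\le\prod_{j\le m}\frac{B(x+\rho_j,x-\rho_j)}{B(x,x)}.$$

Each numerator is at most $B(1,\frac12)=2$, and $B(x,x)\ge e^{2-2x}$ by Jensen's inequality. Thus $S_{N,m}(0)\le e^{\beta m^2}$. With $Q_m=\sum_{j\le m}\rho_j$, property (ii) gives $F_0\ge(\tau_m/4)^{Q_m}$, so

$$\langle\tau_m^{Q_m}\rangle\le4^{Q_m}e^{\beta m^2-E_ms}. \tag{15}$$

Since $Q_m\ge m^2/4$ and $E_m\ge Q_m^2/m$,

$$\langle\tau_m^p\rangle\le(Ce^{-ms/4})^p,\qquad 0<p\le Q_m. \tag{16}$$

If $\sum_{m\ge k}\tau_m>\eta$, then $\tau_m>\eta/2m^2$ for some $m\ge k$. Therefore

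$$\Pr\Big(\sum_{m\ge k}\tau_m>\eta\Big)\le\sum_{m\ge k}(8m^2/\eta)^{Q_m}e^{\beta m^2-E_ms}. \tag{17}$$

### Decoupling of the first charge

Let $D=\sum_{m\ge2}d_{1m}$. For $-\theta<q\le\frac12$, put

$$\epsilon=\min\Big(1,\frac{\theta+q}2\Big),\qquad f=\tau_1^{q-\epsilon}\sum_{m\ge2}\tau_m^\epsilon\ \ge\ \tau_1^{q-\epsilon}(T-\tau_1)^\epsilon .$$

**Lemma 2.** *For $\sigma\ge1$, locally uniformly in $q$,*

$$e^{q(1-q)\sigma}\langle f(\sigma)\rangle+\int_\sigma^\infty e^{q(1-q)u}\langle\tau_1^qD\rangle\,du\le Ce^{-2\epsilon^2\sigma}. \tag{18}$$

*Proof.* Let $p=\epsilon-q\ge0$, so that $f=\sum_{m\ge2}e^{py_1-\epsilon y_m}$, and apply Eq. 10. The interaction of a pair $m,n\ge2$ contributes

$$-\epsilon\beta\,\tau_1^{-p}\,\frac{\lambda_m\tau_m^\epsilon-\lambda_n\tau_n^\epsilon}{\lambda_m-\lambda_n}$$

to the drift of $f$. This is nonpositive because $\lambda(1+\lambda)^{-\epsilon}$ is increasing. The remaining drift of $y_m$ is $1+\beta+d_{1m}$, and the drift of $y_1$ is at most 1. The drift of $f$ is therefore at most

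$$-[\epsilon(1+\beta)-\epsilon^2-p-p^2]f-\epsilon f_1,\qquad f_1=\tau_1^{-p}\sum_{m\ge2}\tau_m^\epsilon d_{1m}.$$

The bracket equals $q(1-q)+2\epsilon(\theta+q-\epsilon)$, which is at least $\Omega=q(1-q)+2\epsilon^2$. Stopping the process and applying Fatou's lemma gives

$$e^{\Omega s}\langle f(s)\rangle+\epsilon\int_1^se^{\Omega u}\langle f_1\rangle\,du\le e^\Omega\langle f(1)\rangle\le C .$$

The last bound follows from the Cauchy–Schwarz inequality and Eqs. 11 and 16.

If $\tau_m\ge\tau_1/2$, then $\tau_1^q\le2\tau_1^{-p}\tau_m^\epsilon$. Otherwise $d_{1m}\le2\beta(\tau_m/\tau_1)^\epsilon$. Hence $\tau_1^qD\le2f_1+2\beta f$, and Eq. 18 follows. ∎

At $q=0$ we have $1-M^{-1}\le2f$ and $2\epsilon^2=\beta^2/8$. This proves the stated bound on $M$.

For one channel, write

$$\phi_q=F_{1/2-q}={}_2F_1(q,1-q;1;-\lambda)=\frac1\pi\int_0^\pi(\cosh r-\sinh r\cos\vartheta)^{-q}d\vartheta .$$

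Define $\bar\phi_q=\lambda^{-1}\int_0^\lambda\phi_q\,d\lambda$ and $\Phi_q(y)=\int_0^y\bar\phi_q\,dy$. Since $\mathcal L=\partial_\lambda\lambda(1+\lambda)\partial_\lambda$, we have $\mathcal L\Phi_q=\phi_q=1-q(1-q)\Phi_q$. For real $q$ in our range, the integral shows that $\phi_q$ and $\bar\phi_q$ lie between $c\tau^q$ and $C(1+y)\tau^q$. It also shows that $|\phi_q|\le\phi_{\operatorname{Re}q}$.

Apply Itô's formula to $y_1$ and to its free copy $\tilde y$, and subtract:

$$e^{q(1-q)s}\langle\Phi_q(\tilde y)-\Phi_q(y_1)\rangle=\int_\sigma^se^{q(1-q)u}\langle\bar\phi_qD\rangle\,du\le Ce^{-\delta\sigma}. \tag{19}$$

Any $\delta<2\epsilon^2$ is allowed, because the factor $1+y$ is absorbed by using Eq. 18 at a slightly smaller $q$. Multiplied by $q(1-q)$, the left side equals $a_{1/2-q}(s)-a_{1/2-q}(\sigma)$. Lemma 1 then gives

$$a_{1/2-q}(\sigma)=S_N(\tfrac12-q)+O(e^{-\delta\sigma}). \tag{20}$$

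The endpoint $q=1/2$ is included by continuity, since the error is locally uniform in $q$.

### Cumulants: proof of Result 2

Fix $\delta<\min(\beta^2/8,1/4)$, and let $q$ range over a sufficiently small complex disk about 0. The integral in Eq. 19 obeys the same bound in absolute value. So $a_{1/2-q}(s)$ converges uniformly to an analytic function, and Eq. 20 holds throughout the disk.

The hypergeometric connection formula gives

$$\phi_q=\frac{\Gamma(1-2q)}{\Gamma(1-q)^2}\,\tau_1^q+O(\tau_1^{1/2}),$$

and $\langle\tau_1^{1/2}\rangle\le Ce^{-s/4}$ by Eq. 15. For $x\ge0$ we have $|(1+x)^q-1|\le Cx^\epsilon$. Hence $|T^q-\tau_1^q|\le Cf$, with $f$ taken at $\operatorname{Re}q$. Using Eq. 18,

$$e^{q(1-q)s}\langle T^q\rangle=\frac{\Gamma(1-q)^2}{\Gamma(1-2q)}\,S_N(\tfrac12-q)+O(e^{-\delta s}).$$

The main term is bounded away from zero, uniformly in $N$. Taking logarithms and applying Cauchy's estimates gives Eq. 4. ∎

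### Distribution below unity: proof of Result 1

Put $\sigma=(\ln s)^2$, $\nu=y/2s$, $q=\frac12-\nu$ and $I=[y,y+w]$.

*The single-channel law.* The density of $-\ln T$ for one channel is $4\pi e^yh_s(r)$, where $h_s$ is the heat kernel of the hyperbolic plane [11]. Uniformly for $r\le Cs$ [10],

$$h_s(r)=\frac{\Gamma(\frac r{2s}+\frac12)}{8\,\Gamma(\frac r{2s}+1)}\,s^{-3/2}F_0(r)\,e^{-s/4-r^2/4s}\,[1+o(1)]. \tag{21}$$

It follows that $\Pr_1(I)\ge cs^{-3/2}e^{-q^2s}$. It also follows that moving the ends of $I$ by a small $\eta'$ changes $\Pr_1(I)$ by a relative amount $O(\eta')$.

*The free copy.* For a start at $r'$, the kernel $h_s(r)$ is replaced by the average of $h_{s-\sigma}(r'')$ over $\vartheta\in[0,\pi]$, where

$$\cosh r''=\cosh r\cosh r'-\sinh r\sinh r'\cos\vartheta .$$

For $r'\le\sigma^2$ and $r$ in the bin, Eq. 21 gives

$$\frac{h_{s-\sigma}(r'')}{h_s(r)}=e^{q(1-q)\sigma}\,e^{-\nu(r''-r)}\,\frac{F_0(r'')}{F_0(r)}\,[1+o(1)].$$

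The angular average is $e^{q(1-q)\sigma}\phi_q(r')[1+o(1)]$ in each of two cases.

- If $r\le\sqrt s$, then $\nu r'\to0$. The product formula for spherical functions [13] says that $F_0(r'')$ averages to $F_0(r)F_0(r')$.
- If $r>\sqrt s$, then $F_0(r'')/F_0(r)\sim e^{-(r''-r)/2}$ and $e^{r''-r}\sim\cosh r'-\sinh r'\cos\vartheta$. The average produces $\phi_{1-q}=\phi_q$.

Starting points $r'>\sigma^2$ contribute at most $e^{-q^2s-\sigma^2+C\sigma}$ to $\Pr(\tilde y\in I)$, by Markov's inequality for $\phi_q$ and Eq. 11. Their contribution to $a_\nu(\sigma)$ is $o(1)$. With Eq. 20,

$$\Pr(\tilde y\in I)=S_N(\nu)\Pr\nolimits_1(I)\,[1+o(1)].$$

*Replacing $\tilde y$ by $-\ln T$.* Fix a small $\eta'>0$. Suppose that $\tilde y-y_1>\eta'$ and that one of these variables is within distance 1 of $I$. Then $\Phi_q(\tilde y)-\Phi_q(y_1)\ge ce^{-qy}$. This difference is never negative, by Eq. 12.

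Suppose instead that $T>e^{\eta'}\tau_1$ and that $y_1$ or $-\ln T$ is within distance 1 of $I$. Then $f\ge c\max(\tau_1^q,T^q)\ge ce^{-qy}$.

By Eqs. 18 and 19, both events have probability at most $Ce^{-q^2s-\delta\sigma}$, which is $o(\Pr_1(I))$. Up to this error, $\Pr_N(-\ln T\in I)$ lies between the probabilities that $\tilde y$ falls in $I$ narrowed and widened by $2\eta'$ at each end. Letting $s\to\infty$ and then $\eta'\to0$ proves Eq. 3. ∎

### Decoupling of the first $k$ charges

**Lemma 3.** *For fixed $k$ and $\sigma\ge1$, $\ 0\le S_{N,k}(0)-a_0(\sigma)\le Ce^{-\delta\sigma}$.*

*Proof.* Assume $N>k$, and now let $D=\sum_{j\le k<m}d_{jm}$. Choose a small regular $\mu\in\mathbb R^k$, and put $H=\prod_{j\le k}\tau_j^{\rho_j-\mu_j}$.

For regular $\nu$ with $|\nu|\le\mu_1/2$, properties (i) and (ii) give $F_\nu\le CH$. Since $F_\nu$ is even in $r_j$, they also give $|\partial F_\nu/\partial y_j|\le CH$. By Itô's formula,

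$$0\le S_{N,k}(\nu)-a_\nu(\sigma)\le C\int_\sigma^\infty e^{E_ku}\langle HD\rangle\,du .$$

The right side does not depend on $\nu$, so the inequality holds at $\nu=0$. It remains to bound the integral.

Let $Z$ be the spherical function of the first $k+1$ charges with index

$$\nu'=(\mu_1,\dots,\mu_{k-1},\ \mu_k+\tfrac14,\ \rho_{k+1}-\tfrac14).$$

For small $\mu$ this index is regular, $\nu'\le\rho$, and $E'=E(\nu')>E_k+\frac14$. Also $Z\le1$ and $Z\asymp H(\tau_{k+1}/\tau_k)^{1/4}$.

If $\tau_{k+1}\ge\tau_k/2$, then $H\le CZ$. Otherwise $d_{jm}\le2\beta(\tau_m/\tau_k)^{1/4}$. Since $H\le\tau_k^{1/4}$, for any integer $n_0>k$ we obtain

$$HD\le C\Big(ZD+n_0Z+\sum_{m>n_0}\tau_m^{1/4}\Big).$$

By Lemma 1, $\langle Z\rangle\le Ce^{-E'u}$. By Eq. 16, the mean of the last sum obeys the same bound if we fix $n_0>16E'$.

For the term $ZD$, sum Eq. 10 over the first $k$ charges and use $y_j\ge0$. This bounds $\int_0^{n+1}D\,du$ by $2Q_k(n+1)$ plus a martingale whose quadratic variation is at most $2k(n+1)$. Every $L^{p'}$ norm of $\int_0^{n+1}D\,du$ with $p'<\infty$ is therefore $O(n)$.

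The process $e^{E'u}Z$ is a submartingale. For $p>1$, Doob's inequality gives

$$\Big\|\sup_{n\le u\le n+1}Z\Big\|_p\le C\|Z(n+1)\|_p\le Ce^{-nE'/p}.$$

By Hölder's inequality, $\int_n^{n+1}\langle ZD\rangle du\le Cne^{-nE'/p}$. Choose $p$ with $E'/p>E_k$ and sum over $n$. ∎

### The staircase: proof of Result 3

Again take $\sigma=(\ln s)^2$. By (i), $|F_{i\kappa}(\mathbf r)-F_0(\mathbf r)|\le|\kappa||\mathbf r|F_0(\mathbf r)$. The weight $|c_k(i\kappa)|^{-2}$ grows polynomially, and near the origin it equals

$$\hat c(\rho)^2\,\pi^k\,\Gamma(\theta)^{2k(k-1)}\prod_n\kappa_n^2\prod_{m<n}(\kappa_n^2-\kappa_m^2)^2\,[1+O(|\kappa|)].$$

Rescale $\kappa$ by $\sqrt u$ in Eq. 13 and use the Laguerre integral

$$\int_{\mathbb R^k}e^{-|\kappa|^2}\prod_n\kappa_n^2\prod_{m<n}(\kappa_n^2-\kappa_m^2)^2\,d\kappa=\prod_{j=1}^kj!\,\Gamma(j+\tfrac12).$$

For bounded $\mathbf r$ the result is

$$p_u(\mathbf r',\mathbf r)=\gamma_k\frac{e^{-E_ku}}{u^{k^2+k/2}}F_0(\mathbf r')F_0(\mathbf r)J_k(\mathbf r)\Big[1+O\Big(\frac{1+|\mathbf r'|}{\sqrt u}\Big)\Big],$$

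$$\gamma_k=4^{-k}\,\hat c(\rho)^2\,\Gamma(\theta)^{2k(k-1)}\prod_{j=1}^k\Gamma(j)\Gamma(j+\tfrac12). \tag{22}$$

This is the known local limit theorem for a system of exactly $k$ channels [10, 15].

Set $u=s-\sigma$ and average over $\mathbf r'=\mathbf r(\sigma)$. Splitting at $|\mathbf r'|=\sigma^2$ and using Eqs. 11 and 14 gives $e^{E_k\sigma}\langle|\mathbf r'|F_0\rangle\le C\sigma^2$, so the error term is negligible. The set $\mathcal B_z$ is bounded because $z>k-1$. By Lemma 3, $\Pr(\tilde{\mathbf r}\in\mathcal B_z)$ equals the right side of Eq. 6.

To compare $\mathbf r$ with its free copy, note that

$$e^{E_ks}\langle F_0(\mathbf r)-F_0(\tilde{\mathbf r})\rangle=a_0(s)-a_0(\sigma)\le Ce^{-\delta\sigma}.$$

The difference inside the average is strictly positive when $\tilde{\mathbf r}\ne\mathbf r$. Otherwise $F_0$ would be constant on the segment between the two points, and by analyticity on the whole line through them, which contradicts its decay. By compactness, the difference has a positive lower bound when $\mathbf r$ lies in a bounded set and $|\tilde{\mathbf r}-\mathbf r|>\eta/k$. That event therefore has probability at most $Ce^{-E_ks-\delta\sigma}$. By Eq. 17, the event $\sum_{m>k}\tau_m>\eta$ has probability at most $Ce^{-E_{k+1}s}$. Both are negligible compared with Eq. 6.

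Outside these two events, and for small $\eta$,

$$\tilde{\mathbf r}\in\mathcal B_z\ \Longrightarrow\ T>z\ \Longrightarrow\ \tilde{\mathbf r}\in\mathcal B_{z-2\eta}.$$

Letting $s\to\infty$ and then $\eta\to0$ proves Eq. 6. The same bounds show that $\tilde{\mathbf r}-\mathbf r$ and $\sum_{m>k}\tau_m$ tend to zero in conditional probability. The conditional law then follows from the expansion of $p_u$. ∎

### Far tails: proof of Result 4

*(a) Upper bound.* Put $k=\lfloor z\rfloor$. The event $T>z$ implies $\sum_{m\ge k}\tau_m>1$. Equation 17 and $E_k=\beta^2k^3/12+O(k^2)$ give the upper bound in Eq. 8.

*(a) Lower bound.* Put $k=\lfloor z\rfloor+2$. By Eq. 12 it suffices to treat $k$ channels. If $|\mathbf r|\le2$, then $T\ge k-|\mathbf r|^2/4>z$.

Write $J_k=\prod_\alpha(2\sinh\alpha(\mathbf r))^{m_\alpha}$. The $k^2$ linear forms $\alpha$ are the $r_n$, with $m_\alpha=1$, and the $(r_n\pm r_m)/2$, with $m_\alpha=\beta$. Let $J^0\le J_k$ be obtained by replacing each $\sinh\alpha$ by $\alpha$. By Girsanov's theorem [12] and the Calogero–Sutherland form of the generator [5, 6], the density of our process relative to the one with weight $J^0$ is

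$$\sqrt{J_k/J^0}\;\exp\Big[-E_ks-\int_0^s\sum_\alpha\frac{m_\alpha(m_\alpha-2)}4|\alpha|^2\Big(\frac1{\sinh^2\alpha(\mathbf r)}-\frac1{\alpha(\mathbf r)^2}\Big)du\Big].$$

Since $0\le x^{-2}-\sinh^{-2}x\le\frac13$, this density is at least $e^{-E_ks-Ck^2s}$, with $C$ independent of $k$. For the process with weight $J^0$, the variable $|\mathbf r|^2/2s$ is $\chi^2$-distributed with $2k+\beta k(k-1)$ degrees of freedom. The event $|\mathbf r|\le2$ then has probability $e^{-O(k^2\ln k)}$. This completes the proof of Eq. 8.

*(b) Upper bound.* If $T\le e^{-2\nu s}$, then every $y_n\ge2\nu s$. Markov's inequality and Eq. 11 with $p_n=(\nu-\rho_n)_+$ give Eq. 9.

*(b) Lower bound.* Let $k$ be the number of $n\le N$ with $\rho_n\le\nu$. Choose a regular $\mu\in\mathbb R^k$ with all components slightly above $\nu$, and below $\rho_{k+1}$ if $k<N$. For $\mu'$ near $\mu$, Lemma 1 and (ii) give

$$\langle e^{(\mu'-\rho)\cdot\mathbf r}\rangle\asymp e^{-E(\mu')s},$$

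uniformly in $N$. Under the normalized weight $e^{(\mu-\rho)\cdot\mathbf r}$, the vector $\mathbf r/2s$ therefore concentrates at $\mu$. Removing the weight gives, for small $\eta$ and large $s$,

$$\Pr(|\mathbf r-2\mu s|<\eta s)\ge c\,e^{-s|\mu-\rho|^2-C\eta s}.$$

On this event $n_0\tau_1\le\frac12e^{-2\nu s}$, for any fixed $n_0$ and large $s$. By Eq. 16, the probability that $\sum_{m>n_0}\tau_m>\frac12e^{-2\nu s}$ is at most $Ce^{(2\nu-n_0/4)s}$, which is negligible for large $n_0$. Letting $\eta\to0$ and $\mu_j\to\nu$ gives equality in Eq. 9 in the limit $s\to\infty$. ∎

## References

1. Anderson PW, Thouless DJ, Abrahams E, Fisher DS (1980) *Phys Rev B* 22:3519.
2. Shi Z, Wang J, Genack AZ (2013) Microwave conductance in random waveguides in the crossover to Anderson localization and single parameter scaling. arXiv:1303.1133.
3. Dorokhov ON (1982) *JETP Lett* 36:318; Mello PA, Pereyra P, Kumar N (1988) *Ann Phys* 181:290.
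4. Beenakker CWJ (1997) *Rev Mod Phys* 69:731.
5. Beenakker CWJ, Rejaei B (1994) *Phys Rev B* 49:7499; Frahm K (1995) *Phys Rev Lett* 74:4706.
6. Caselle M (1995) *Phys Rev Lett* 74:2776.
7. Zirnbauer MR (1992) *Phys Rev Lett* 69:1584; Mirlin AD, Müller-Groeling A, Zirnbauer MR (1994) *Ann Phys* 236:325; Brouwer PW, Frahm K (1996) *Phys Rev B* 53:1490.
8. Muttalib KA, Wölfle P (1999) *Phys Rev Lett* 83:3013; Muttalib KA, Wölfle P, Gopar VA (2003) arXiv:cond-mat/0305707.
9. Wang D, Wolfs T (2026) Invariant pseudo-unitary matrix ensembles and local statistics and conductance fluctuations of the DMPK ensemble. arXiv:2610.27532.
10. Anker J-P, Ji L (1999) *Geom Funct Anal* 9:1035.
11. Gertsenshtein ME, Vasil'ev VB (1959) *Theory Probab Appl* 4:391.
12. Schapira B (2007) The Heckman–Opdam Markov processes. *Probab Theory Relat Fields* 138:495; arXiv:math/0605020, Proposition 4.1 and the discussion following it.
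13. Helgason S (1984) *Groups and Geometric Analysis* (Academic), Chap IV; Gangolli R, Varadarajan VS (1988) *Harmonic Analysis of Spherical Functions on Real Reductive Groups* (Springer).
14. Schapira B (2008) *Geom Funct Anal* 18:222; Narayanan EK, Pasquale A, Pusti S (2014) *Adv Math* 252:227.
15. Anker J-P, Bougerol P, Jeulin T (2002) *Rev Mat Iberoam* 18:41.
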